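# A short proof of the cubic and quartic tangent estimates for two-step sub-Riemannian Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Han and Yang proved that, at scale $r$, the squared Carnot–Carathéodory distance of a two-step compact Lie pair differs from that of its tangent group by $O(r^3)$. For symmetric pairs they obtained $O(r^4)$. We give one short, self-contained proof of both estimates, using a dimension count, Brouwer's fixed point theorem and Gronwall's inequality. The proof needs neither compactness of the group nor Ad-invariance of the metric.

## 1. Introduction

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$. Let $\mathfrak p\subset\mathfrak g$ be a subspace with an inner product, and assume
$$\mathfrak g=\mathfrak p+[\mathfrak p,\mathfrak p].$$
Fix any vector space complement $\mathfrak l$ of $\mathfrak p$, and write $y=y_{\mathfrak p}+y_{\mathfrak l}$ for $y\in\mathfrak g$. For $X,Y\in\mathfrak p$ put $B(X,Y)=[X,Y]_{\mathfrak l}$. The values of $B$ span $\mathfrak l$.

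The *tangent group* is $\mathfrak g$ with the product
$$y*z=y+z+\tfrac12B(y_{\mathfrak p},z_{\mathfrak p}).$$
Let $d$ and $d_0$ be the left-invariant Carnot–Carathéodory distances defined by $\mathfrak p$ on $G$ and on the tangent group. The splitting is *symmetric* if
$$[\mathfrak l,\mathfrak l]\subset\mathfrak l,\qquad[\mathfrak l,\mathfrak p]\subset\mathfrak p,\qquad[\mathfrak p,\mathfrak p]\subset\mathfrak l .$$
Throughout, $\alpha=2$ if the splitting is symmetric, and $\alpha=1$ otherwise.

**Theorem 1.** *For every compact $\mathcal K\subset\mathfrak g$ there are $C_{\mathcal K},r_{\mathcal K}>0$ such that*
$$\Big|\,d\big(e,\exp(rX+r^2Z)\big)^2-r^2d_0(0,X+Z)^2\,\Big|\le C_{\mathcal K}\,r^{2+\alpha}$$
*whenever $X\in\mathfrak p$, $Z\in\mathfrak l$, $X+Z\in\mathcal K$ and $0<r<r_{\mathcal K}$.*

### Previous results

The main theorem of Bauer, Han and Yang [BHY, Theorem 1.1] consists of two cases of Theorem 1:

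- the bound $O(r^3)$ when $G$ is compact, $\mathfrak l$ is the Lie algebra of a closed connected subgroup, and $\mathfrak p=\mathfrak l^\perp$ with the metric induced by an $\mathrm{Ad}(G)$-invariant inner product;
- the bound $O(r^4)$ when the splitting is symmetric and $\mathfrak l$ acts on $\mathfrak p$ by skew-symmetric maps.

Their Theorems 1.2 and 1.3, on regular endpoints and on block subgroups of $\mathrm{SU}(N)$, are separate results and are not treated here.

For the upper bounds, [BHY] computes the Magnus series through degree three in the first case and degree four in the second. In each case the error terms are cancelled by specially constructed Lie polynomials, whose cost is controlled by invariance of the metric. The remaining gap is closed with the ball–box theorem. The lower bounds use a different argument, which rests on the vertical perturbation estimate of Le Donne, Nalon, Nicolussi Golo and Ryoo [LNNR, Corollary 3.2].

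The leading term goes back to Mitchell [M] and Bellaïche [B]. The sub-Finsler estimate of Le Donne, Nicolussi Golo and Tettamanti [LNT, Theorem 1.2] gives, in general, the weaker error $O(r^{2+\alpha/2})$.

The cubic bound also follows from two recent results on manifolds. Baudoin, Junné and Tewodrose [BJT] show that, in step two, the rescaled ball of radius $r$ lies between tangent balls of radii $1\pm Cr$. Rizzi and Rovelli [RR, Proposition 3.2] show that the rescaled distances are uniformly Lipschitz away from the origin and Lipschitz in $r$, under an index condition that holds in step two. Both proofs bound proximal subgradients through second-order conditions along minimizers. They extend the Lipschitz regularity theorem of Agrachev and Lee [AL] to families of structures.

### What is new

The main contribution is the proof. We show that any **continuous** perturbation of the tangent endpoint map, of size $\varepsilon$ in the **supremum norm**, changes the minimal energy by $O(\varepsilon)$ (Proposition 3). This gives the upper and lower bounds in both cases at once.

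The proof uses no Magnus terms beyond degree two and no ball–box theorem. It also avoids the existence of minimizers, optimality conditions and nonsmooth analysis. The perturbation lemma it needs is proved in full. As a by-product, the quartic estimate holds without the orthogonality hypothesis of [BHY].

Several ideas are borrowed. The dimension count in Lemma 2 adapts [LNNR, Lemma 3.1]. We arrange that the resulting perturbation depends continuously on the displacement, so that a fixed point theorem applies. Fixed point arguments for endpoint maps are classical in control theory [AS], and convergence of distances under uniform perturbations, without a rate, is proved in [ALN]. The rescaling in Lemma 4 is standard [B, RR], and parity in the symmetric case is also used in [BHY].

### Notation

Extend the inner product to $\mathfrak g$ so that $\mathfrak p\perp\mathfrak l$. The extension serves only to measure errors. For $r\in\mathbb R$ put $\delta_ry=ry_{\mathfrak p}+r^2y_{\mathfrak l}$. Let $H=L^2([0,1];\mathfrak p)$ and $H_M=\{u\in H:\|u\|\le M\}$. Integrals without limits are over $[0,1]$.

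For $u\in H$, let $\gamma_u$ be the curve in $G$ with $\gamma_u(0)=e$ and $\gamma_u^{-1}\gamma_u'=u$. The corresponding curve in the tangent group solves $\xi'=u+\frac12B(\xi_{\mathfrak p},u)$ with $\xi(0)=0$. It ends at
$$F_0(u)=x_u(1)+\frac12\int B(x_u,u),\qquad\text{where } x_u(t)=\int_0^tu. \tag{1}$$
As usual, constant speed parametrization gives
$$d(e,g)^2=\inf\{\|u\|^2:\gamma_u(1)=g\},\qquad d_0(0,q)^2=\inf\{\|u\|^2:F_0(u)=q\}. \tag{2}$$

## 2. Moving the endpoint at linear cost

A vertical displacement of size $\varepsilon$ is produced by a loop of length about $\sqrt\varepsilon$. Appending this loop to a curve would cost about $\sqrt\varepsilon$ in energy. We instead superpose a loop whose velocity is orthogonal to the control, which costs only $O(\varepsilon)$.

**Lemma 2.** *For every $M>0$ there is $\kappa>0$ with the following property. For each $u\in H_M$ there is a continuous map $y\mapsto u_y$ from the closed unit ball of $\mathfrak g$ to $H$ such that*
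$$F_0(u_y)=F_0(u)+y,\qquad\|u_y\|^2\le\|u\|^2+\kappa|y|.$$

No continuity in $u$ is claimed or needed.

*Proof.* Let $n=\dim\mathfrak p$. For $1\le j\le\dim\mathfrak l$, fix the following, independently of $u$:

- vectors $X_j,Y_j\in\mathfrak p$ such that the $Z_j=B(X_j,Y_j)$ form a basis of $\mathfrak l$;
- pairwise disjoint nonempty open intervals $I_j\subset(0,1)$;
- subspaces $E_j\subset C_c^\infty(I_j;\mathbb R)$ of dimension $3n+2$.

*Step 1: the loops.* The conditions
$$\int f=0,\qquad\int fu=\int f'u=\int f''u=0 \tag{3}$$
are $3n+1$ homogeneous linear equations in $f$. So they have a nonzero solution $f_j\in E_j$, which we normalize by $\int(f_j')^2=1$. All norms on $E_j$ are equivalent, so $\int(f_j'')^2$ is bounded independently of $u$.

For $\zeta=\sum_j\zeta_jZ_j\in\mathfrak l$, put
$$w_\zeta=\sum_j|\zeta_j|^{1/2}\big(f_j'\,X_j+\operatorname{sgn}(\zeta_j)\,f_j\,Y_j\big).$$
This path vanishes at $0$ and $1$, and the map $\zeta\mapsto w_\zeta'\in H$ is continuous. The summands have disjoint supports, and $-\int f_jf_j''=\int(f_j')^2=1$. Hence
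$$\frac12\int B(w_\zeta,w_\zeta')=\frac12\sum_j\zeta_jZ_j\int\big((f_j')^2-f_jf_j''\big)=\zeta,\qquad\|w_\zeta'\|^2\le c|\zeta|, \tag{4}$$
with $c$ independent of $u$ and $\zeta$.

*Step 2: the cross terms vanish.* Let $v=u+h$, where $h\in\mathfrak p$ is a constant. Since $f_j,f_j',f_j''$ have mean zero, each $f_j$ satisfies (3) with $v$ in place of $u$. Therefore
$$\int\langle v,w_\zeta'\rangle=0,\qquad\int B(w_\zeta,v)=0,\qquad\int B(x_v,w_\zeta')=-\int B(v,w_\zeta)=0.$$
The primitive of $v+w_\zeta'$ is $x_v+w_\zeta$. So (1) and (4) give
$$F_0(v+w_\zeta')=F_0(v)+\zeta,\qquad\|v+w_\zeta'\|^2\le\|v\|^2+c|\zeta|. \tag{5}$$

*Step 3: the choice of $h$ and $\zeta$.* Given $|y|\le1$, take $h=y_{\mathfrak p}$ and
$$\zeta(y)=F_0(u)+y-F_0(u+y_{\mathfrak p})=y_{\mathfrak l}-\frac12\int B\big(x_u(t)-tu(t),\,y_{\mathfrak p}\big)\,dt .$$
This vector lies in $\mathfrak l$, is linear in $y$, and satisfies $|\zeta(y)|\le(1+M\|B\|)|y|$. Moreover,
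$$\|u+y_{\mathfrak p}\|^2\le\|u\|^2+(2M+1)|y|.$$
By (5), the control $u_y=u+y_{\mathfrak p}+w_{\zeta(y)}'$ has the required properties, with $\kappa=2M+1+c(1+M\|B\|)$. ∎

Taking $u=0$ shows that $d_0(0,\cdot)$ is bounded on the unit ball of $\mathfrak g$. Since $F_0(su)=\delta_sF_0(u)$, it is bounded on every bounded set.

**Proposition 3.** *Let $M$ and $\kappa$ be as in Lemma 2, and let $0<\varepsilon\le1$. Let $F:H_M\to\mathfrak g$ be continuous, with $|F-F_0|\le\varepsilon$ on $H_M$. If $q\in\mathfrak g$ satisfies $d_0(0,q)^2+\kappa\varepsilon<M^2$, then*
$$\Big|\inf\{\|u\|^2:u\in H_M,\ F(u)=q\}-d_0(0,q)^2\Big|\le\kappa\varepsilon .$$

*Proof. Upper bound.* Take any $u$ with $F_0(u)=q$ and $\|u\|^2+\kappa\varepsilon\le M^2$. Then $u_y\in H_M$ for $|y|\le\varepsilon$, so
$$y\longmapsto F_0(u_y)-F(u_y)=y+q-F(u_y)$$
is a continuous map of the ball $\{y\in\mathfrak g:|y|\le\varepsilon\}$ into itself. By Brouwer's theorem it has a fixed point $y$. At this point $F(u_y)=q$ and $\|u_y\|^2\le\|u\|^2+\kappa\varepsilon$. By (2), $\|u\|^2$ can be taken arbitrarily close to $d_0(0,q)^2$.

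*Lower bound.* Take any $u\in H_M$ with $F(u)=q$, and put $y=q-F_0(u)$. Then $|y|\le\varepsilon$ and $F_0(u_y)=q$. Hence $d_0(0,q)^2\le\|u_y\|^2\le\|u\|^2+\kappa\varepsilon$. ∎

## 3. The rescaled endpoint map

**Lemma 4.** *For every $M>0$ there are $C,r_0>0$ such that, for $0<r<r_0$, there is a continuous map $F_r:H_M\to\mathfrak g$ with*
$$\gamma_{ru}(1)=\exp\big(\delta_rF_r(u)\big),\qquad|F_r(u)-F_0(u)|\le Cr^\alpha\qquad(u\in H_M).$$

*Proof.* Write
$$\psi(z)=\frac z{1-e^{-z}}=1+\frac z2+z^2\chi(z),$$
where $\chi$ is holomorphic for $|z|<2\pi$. The left-trivialized differential of $\exp$ at $\eta$ is $(1-e^{-\operatorname{ad}\eta})/\operatorname{ad}\eta$ [H, Chapter II, Theorem 1.7]. So, for a curve $\eta$ near $0$, the curve $\exp\eta$ has control $ru$ exactly when $\eta'=r\,\psi(\operatorname{ad}\eta)u$. With $\eta=\delta_r\xi$, this becomes
$$\xi'=V_r(\xi)u,\qquad\text{where }V_r(\xi)a=r\,\delta_r^{-1}\psi(\operatorname{ad}\delta_r\xi)\,a\quad(a\in\mathfrak p). \tag{6}$$

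*Step 1: the vector fields.* Put $A=\operatorname{ad}(\xi_{\mathfrak p}+r\xi_{\mathfrak l})$, so that $\operatorname{ad}\delta_r\xi=rA$. Then
$$V_r(\xi)a=a+r\,b_{\mathfrak p}+b_{\mathfrak l},\qquad\text{where } b=\tfrac12Aa+rA^2\chi(rA)a .$$
Thus $V_r(\xi)$ extends smoothly in $(r,\xi)$ to a neighbourhood of $\{0\}\times\mathfrak g$, with
$$V_0(\xi)a=a+\tfrac12B(\xi_{\mathfrak p},a).$$
At $r=0$, equation (6) is therefore the control equation of the tangent group.

If the splitting is symmetric, then $\theta=\delta_{-1}$ is an involutive automorphism of $\mathfrak g$. Hence $\psi(\operatorname{ad}\theta\eta)=\theta\,\psi(\operatorname{ad}\eta)\,\theta$. Since $\delta_{-r}=\theta\delta_r$ and $\theta a=-a$,
$$V_{-r}(\xi)a=-r\,\delta_r^{-1}\psi(\operatorname{ad}\delta_r\xi)\,\theta a=V_r(\xi)a .$$
So in this case $\partial_rV_r$ vanishes at $r=0$.

In both cases, for every $R>0$, smoothness and Taylor's theorem give $\Lambda,r_0>0$ such that
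$$\|V_r(\xi)\|\le\Lambda,\qquad\|V_r(\xi)-V_r(\tilde\xi)\|\le\Lambda|\xi-\tilde\xi|,\qquad\|V_r(\xi)-V_0(\xi)\|\le\Lambda r^\alpha$$
for $|\xi|,|\tilde\xi|\le R$ and $0\le r<r_0$.

*Step 2: the solutions.* For $u\in H_M$, let $\xi_r^u$ solve (6) with $\xi_r^u(0)=0$. Take $R=1+M+\|B\|M^2$. Since $\int|u|\le M$, we have $|\xi_0^u|\le R-1$ on $[0,1]$. As long as $|\xi_r^u|\le R$,
$$|\xi_r^u-\xi_0^u|(t)\le\Lambda\int_0^t\big(r^\alpha+|\xi_r^u-\xi_0^u|\big)|u| .$$
Gronwall's inequality gives $|\xi_r^u-\xi_0^u|\le Cr^\alpha$, with $C=\Lambda Me^{\Lambda M}$. Decrease $r_0$ so that $Cr_0^\alpha<1$. Then $|\xi_r^u|$ never reaches $R$, so the solution and the estimate extend to all of $[0,1]$.

Put $F_r(u)=\xi_r^u(1)$. Both formulas in the lemma follow. Finally, for $u,v\in H_M$,
$$|\xi_r^u-\xi_r^v|(t)\le\Lambda\int_0^t\big(|u-v|+|\xi_r^u-\xi_r^v|\,|u|\big).$$
Gronwall's inequality gives $|F_r(u)-F_r(v)|\le\Lambda e^{\Lambda M}\|u-v\|$, so $F_r$ is continuous. ∎

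## 4. Proof of Theorem 1

Choose $M$ with $M^2>1+\sup_{q\in\mathcal K}d_0(0,q)^2$. Take $\kappa$ from Lemma 2, take $C$ and $F_r$ from Lemma 4, and put $\varepsilon=Cr^\alpha$.

The sets $\mathcal K$ and $F_r(H_M)$, for $0<r<r_0$, all lie in one bounded set $S$. Choose $r_{\mathcal K}\le r_0$ so small that, for $0<r<r_{\mathcal K}$, we have $\varepsilon\le1$ and $\kappa\varepsilon\le1$, and $\exp\circ\,\delta_r$ is injective on $S$. Then, for $q\in\mathcal K$ and $u\in H_M$,
$$F_r(u)=q\iff\gamma_{ru}(1)=\exp(\delta_rq).$$

By Proposition 3, the infimum of $\|u\|^2$ over these $u$ is within $\kappa\varepsilon$ of $d_0(0,q)^2$. In particular it is less than $M^2$, so it does not change if we allow all $u\in H$ with $\gamma_{ru}(1)=\exp(\delta_rq)$. By (2), it equals $r^{-2}d(e,\exp\delta_rq)^2$. Thus
$$\big|r^{-2}d(e,\exp\delta_rq)^2-d_0(0,q)^2\big|\le\kappa Cr^\alpha .$$
Multiplying by $r^2$ proves the theorem, with $C_{\mathcal K}=\kappa C$. ∎

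## 5. Sharpness

The exponent $4$ is optimal already for $\mathrm{SU}(2)$ [BHY, Proposition 3.9]. The following example shows that the exponent $3$ is optimal in the generality of Theorem 1. It does not decide optimality for compact pairs.

Let $G$ be the simply connected Heisenberg group. Let $X,Y$ be an orthonormal basis of its first layer $\mathfrak p$, and put $T=[X,Y]$. Choose the complement $\mathfrak l=\mathbb RZ$ with $Z=T+X$, so that $B(X,Y)=Z$. The tangent group is again the Heisenberg group, and
$$\varphi(s):=d(e,\exp(sX+T))^2=d_0(0,sX+Z)^2 .$$
By homogeneity of the Heisenberg distance,
$$d\big(e,\exp(rsX+r^2Z)\big)^2-r^2d_0(0,sX+Z)^2=r^2\big(\varphi(s+r)-\varphi(s)\big).$$
The function $\varphi$ is locally Lipschitz by Lemma 2. It is nonconstant because $\varphi(s)\ge s^2$. Hence $\varphi'(s)$ exists and is nonzero for some $s$, and at that point the error has exact order $r^3$.

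## References

[AL] A. Agrachev and P. Lee, *Optimal transportation under nonholonomic constraints*, Trans. Amer. Math. Soc. 361 (2009), 6019–6047.

[ALN] G. Antonelli, E. Le Donne and S. Nicolussi Golo, *Lipschitz Carnot–Carathéodory structures and their limits*, arXiv:2111.06789.

[AS] A. Agrachev and Yu. Sachkov, *Control Theory from the Geometric Viewpoint*, Springer, 2004.

[B] A. Bellaïche, *The tangent space in sub-Riemannian geometry*, in Sub-Riemannian Geometry, Progr. Math. 144, Birkhäuser, 1996, 1–78.

[BHY] W. Bauer, Z. Han and Z. Yang, *Sub-Riemannian distances on Lie groups: tangent asymptotics and Hermitian matrix formulas*, arXiv:2611.31447.

[BJT] F. Baudoin, J. Junné and D. Tewodrose, *Asymptotic mean value Laplacian on equiregular sub-Riemannian manifolds*, arXiv:2609.02710.

[H] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

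[LNNR] E. Le Donne, L. Nalon, S. Nicolussi Golo and S.-Y. Ryoo, *Asymptotics of Riemannian Lie groups with nilpotency step 2*, arXiv:2503.00560.

[LNT] E. Le Donne, S. Nicolussi Golo and A. Tettamanti, *Quantitative versions of Pansu Asymptotic Theorem and of Mitchell Tangent Theorem*, arXiv:2601.21509.

[M] J. Mitchell, *On Carnot–Carathéodory metrics*, J. Differential Geom. 21 (1985), 35–45.

[RR] L. Rizzi and G. Rovelli, *Topology and regularity of small sub-Riemannian balls under an index condition*, arXiv:2610.38962.
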